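\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Que}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mG}{\mathcal G}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Dimension-free estimates for Bochner--Riesz means]{On the sharp range of dimension-free estimates for Bochner--Riesz means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bochner--Riesz means, critical index, dimension-free estimates, heat semigroup}

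\begin{abstract}
We determine the threshold in the order $\delta$ above which the Bochner--Riesz means are bounded on $L^p(\R^d)$ uniformly in the dimension. Let $\eta$ be the excess of $\delta$ over the critical index $d|1/p-1/2|-1/2$. For $1<p<2$, and for the dual exponent, the norms tend to $1$ if $\eta\ge d^{C}b_p^{pd}$ and to infinity if $\eta\le d^{-C}b_p^{pd}$, where $C=C(p)$ and
\[
b_p=\Big(\frac2p-1\Big)^{\frac1p-\frac12}\Big(\frac{p^{1/p}}{(p')^{1/p'}}\Big)^{\frac12}<1.
\]
For $p=1$ and $p=\infty$ the norms stay bounded if and only if $\eta\gtrsim d^{2/3}$. For finite exponents larger than $2$ we also prove a dimension-free maximal inequality up to an exponentially small distance from the critical index. The proofs combine a comparison with Gaussians of complex variance and an endpoint multiplier estimate that loses only a power of $d$.
\end{abstract}

\maketitle

\section{Introduction}

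\subsection{Statement of the main results}
For $\delta\ge0$ and $t>0$ the Bochner--Riesz means on $\R^d$ and their maximal function are given by
\[
\widehat{S^\delta_tf}(\xi)=(1-t^2|\xi|^2)_+^\delta\,\widehat f(\xi),\qquad S^\delta_*f=\sup_{t>0}|S_t^\delta f|.
\]
We write $S^\delta=S_1^\delta$. This operator has norm $1$ on $L^2$, and it has the same norm on $L^p$ and $L^{p'}$. We may therefore assume that $1\le p<2$. Throughout the paper
\begin{equation}\label{eq:param}
\alpha=\frac1p-\frac12,\qquad \delta=d\alpha-\frac12+\eta .
\end{equation}
By a theorem of Herz \cite{He}, $S^\delta$ is unbounded on $L^p(\R^d)$ when $\eta\le0$. For fixed $p$ and large $d$ it is bounded whenever $\eta>0$, by a theorem of Fefferman \cite{Fe70}, with a constant that depends on $d$.

Stein \cite{St83} asked which of the basic estimates of harmonic analysis hold with constants independent of the dimension. We settle this question for the Bochner--Riesz means, that is, we find how large $\eta$ has to be for the norm of $S^\delta$ to remain bounded as $d\to\infty$. For $1<p<2$ put
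\[
B_p=\Big(\frac{p^{1/p}}{(p')^{1/p'}}\Big)^{1/2},\qquad b_p=(2\alpha)^\alpha B_p .
\]
Here $B_p<1$ is the sharp Hausdorff--Young constant, so that $b_p<1$.

\begin{thm}\label{thm:main}
For each $p\in(1,2)$ there are constants $C,d_0$ such that for all $d\ge d_0$ and $\eta>0$ we have
\begin{equation}\label{eq:upper}
\|S^\delta-e^{\delta\Delta}\|_{p\to p}\le Cd^{-1/2}+d^{C}\,b_p^{\,d}\,\eta^{-1/p}
\end{equation}
and
\begin{equation}\label{eq:lower}
\|S^\delta\|_{p\to p}\ge\max\big\{1,\ d^{-C}\,b_p^{\,d}\,\eta^{-1/p}\big\}.
\end{equation}
\end{thm}

Since $\|e^{\delta\Delta}\|_{p\to p}=1$, this locates the threshold for $\eta$ up to a power of $d$.

\begin{corollary}\label{cor:threshold}
For each $p\in(1,2)$ there is a constant $C$ with the following property. If $\delta$ and $\eta$ depend on $d$ and are related by \eqref{eq:param}, then
\[
\lim_{d\to\infty}\|S^{\delta}\|_{p\to p}=\lim_{d\to\infty}\|S^{\delta}\|_{p'\to p'}=
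\begin{cases}
1&\text{if }\ \eta\ge d^{C}\,b_p^{\,pd},\\
\infty&\text{if }\ \eta\le d^{-C}\,b_p^{\,pd}.
\end{cases}
\]
\end{corollary}

In particular, any fixed excess over the critical index gives a dimension-free estimate. At the endpoints the answer is quite different.

\begin{thm}\label{thm:L1}
Let $\delta=(d-1)/2+\eta$ with $\eta>0$. For all sufficiently large $d$ the quantity $\|S^\delta\|_{1\to1}=\|S^\delta\|_{\infty\to\infty}$ is comparable, with absolute constants, to
\[
1+\sqrt d\,\big(\eta^{-1}+\eta^{-3/4}\big).
\]
Hence it remains bounded as $d\to\infty$ if and only if $\liminf_{d\to\infty}\eta\,d^{-2/3}>0$.
\end{thm}

For exponents above $2$ the comparison with the Gaussian also holds for maximal functions. Let $\mG_*f=\sup_{t>0}|e^{t\Delta}f|$.

\begin{thm}\label{thm:max}
Let $q\in(2,\infty)$ and $p=q'$. There are constants $C,d_0$ such that for all $d\ge d_0$ and $\eta>0$ we have
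\begin{equation}\label{eq:max}
\Big\|\sup_{t>0}|S_t^\delta f-e^{\delta t^2\Delta}f|\Big\|_q\le\big(Cd^{-1/2}+d^C\,b_p^{\,d}\,\eta^{-1}\big)\|f\|_q .
\end{equation}
Consequently, if $\eta\ge b^d$ for some fixed $b>b_p$, then
\begin{equation}\label{eq:limit}
\lim_{d\to\infty}\|S_*^\delta\|_{q\to q}=\lim_{d\to\infty}\|\mG_*\|_{q\to q}\le\frac q{q-1}.
\end{equation}
\end{thm}

The singularity of the multiplier on the unit sphere is handled by the following general estimate. With $\omega_d$ denoting the volume of the unit ball, set
\begin{equation}\label{eq:scales}
R_j=d^5(1+1/d)^j,\qquad v_j=\omega_dR_j^d,\qquad \tau=\frac{\alpha d}2,\qquad A=(2\pi d)^{-\alpha d/2}B_p^{\,d}.
\end{equation}

\begin{thm}\label{thm:general}
For each $p\in(1,2)$ there are constants $C,d_0$ such that the following holds for $d\ge d_0$. Let $H$ be a separable Hilbert space. For $j\ge0$ let $n_j\colon\R\to H$ be the Fourier transform of an even integrable function supported in $[-R_j,R_j]$. Assume that
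\begin{align}
\int_0^\infty|\langle a,n_j(s)\rangle|\,|\langle a',n_k(s)\rangle|\dd s&\le(R_k/R_j)^{1/2}|a|\,|a'|,&& a,a'\in H,\quad k\le j,\label{eq:H1}\\
|n_j(s)|&\le R_j^{-2d},&& s\ge2.\label{eq:H2}
\end{align}
For $H$-valued $h$ define $\widehat{T_jh}(\xi)=\langle\widehat h(\xi),n_j(|\xi|)\rangle$. Then every finite sequence $f_j\in L^p(\R^d;H)$ satisfies
\[
\Big\|\sum_jT_je^{\tau\Delta}f_j\Big\|_p\le d^CA\Big(\sum_jv_j^{\,p\alpha}\|f_j\|_p^p\Big)^{1/p}.
\]
\end{thm}

\subsection{Historical background}
Bochner \cite{Bo} showed that the kernel of $S^\delta$ is integrable for $\delta>(d-1)/2$. Boundedness for all $\eta>0$ was proved by Fefferman \cite{Fe70} for $p<4d/(3d+1)$. His argument from \cite{Fe73}, together with the Stein--Tomas restriction theorem \cite{To}, gives it for $p\le2(d+1)/(d+3)$, which covers every fixed $p<2$ once $d$ is large. The maximal inequality in the dual range is due to Christ \cite{Ch}, following the work of Carbery \cite{Ca} in the plane. Thus, for each fixed large $d$, all the operators in our theorems are known to be bounded. What is at issue here is the size of the constants, which those proofs do not keep bounded as $d$ grows.

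Dimension-free estimates go back to the work of Stein \cite{St70} on symmetric diffusion semigroups and to the theorems of Stein \cite{St83} and Stein and Str\"omberg \cite{SS} on Riesz transforms and maximal functions. The semigroup multiplier theorems of \cite{St70} and \cite{Co} require a holomorphic symbol, so they do not apply to $S^\delta$. We are not aware of an earlier dimension-free bound for $S^\delta$ near the critical index, nor of a place where this case of Stein's question has been singled out.

The closest result in high dimensions is that of Ciccone and Wr\'obel \cite{CW}. They showed that the maximal functions of the differences between ball, spherical and Gaussian averages have norms tending to zero. They deduced that for $1<q<\infty$ the three maximal operators have $L^q$ norms converging to a common limit, which is at most $q/(q-1)$. Inequality \eqref{eq:max} is a comparison of the same type, and we use their theorem for the existence and size of the second limit in \eqref{eq:limit}.

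\subsection{Structure of the paper and our methods}
In Section \ref{sec:general} we prove Theorem \ref{thm:general}. We follow the density decomposition of Heo, Nazarov and Seeger \cite{HNS}; see also Lee, Rogers and Seeger \cite{LRS} for endpoint estimates of this kind in a fixed dimension. To avoid losing a factor exponential in $d$, we use radii with ratio $1+1/d$, randomly translated grids, and Beckner's inequality \cite{Be}.

Section \ref{sec:gauss} contains estimates for the heat semigroup at complex times. A theorem of Lieb \cite{Li} shows that its norm is exponentially smaller than the Riesz--Thorin bound, and this controls superpositions of complex Gaussians.

In Section \ref{sec:mult} we split the Bochner--Riesz multiplier into such a superposition and a remainder, and we verify the hypotheses of Theorem \ref{thm:general} for the remainder. The upper bounds are assembled in Section \ref{sec:proofs}. In Section \ref{sec:lower} we obtain \eqref{eq:lower} by testing on a Gaussian, and we prove Theorem \ref{thm:L1}. Section \ref{sec:remarks} records what is left open for the maximal function.

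\subsection{Notation}
\begin{enumerate}
\item The constants $c,C>0$ and those implicit in $\lesssim$ depend only on $p$. The dimension is always assumed to be large in terms of $p$. We write $X\lessapprox Y$ if $X\le d^CY$, and $X\approx Y$ if $X\lessapprox Y\lessapprox X$.

\item We use $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$, $|D|=\sqrt{-\Delta}$ and $\jy=(1+y^2)^{1/2}$. For $\re z>0$ the kernel of $e^{z\Delta}$ is $g_z(x)=(4\pi z)^{-d/2}e^{-|x|^2/(4z)}$. It suffices to prove \eqref{eq:upper} and \eqref{eq:max} for Schwartz functions.

\item H\"older's inequality and the sharp Hausdorff--Young inequality \cite{Be} give
\begin{equation}\label{eq:beckner}
\|e^{\tau\Delta}\|_{p\to2}\le\Big(\frac{\alpha}{4\pi\tau}\Big)^{\alpha d/2}B_p^{\,d}=A .
\end{equation}

\item We put $\Gamma_\delta=2^\delta\Gamma(\delta+1)$. By Stirling's formula, $\omega_d\approx(2\pi e/d)^{d/2}$, and $\Gamma_\delta\approx(2\alpha d/e)^{\alpha d}$ for $0<\eta\le2$. Hence
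\begin{equation}\label{eq:stirling}
e^\tau\,\Gamma_\delta\,\omega_d^\alpha\,A\approx b_p^{\,d},\qquad0<\eta\le2 .
\end{equation}

\item For $\nu\ge1$ the Bessel function $J_\nu$ is positive on $(0,\nu]$, and
\begin{equation}\label{eq:bessel}
|J_\nu(r)|\le1\quad(r>0),\qquad|J_\nu(r)|\le(r^2-\nu^2)^{-1/4}\quad(r>\nu),
\end{equation}
see \cite[\S\S13.42, 13.74, 15.3]{Wa}. In particular $|J_\nu(r)|\le(2\nu/r)^{1/2}$ for all $r>0$.
\end{enumerate}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

Fix a partition of $\R^d$ into a grid of axis-parallel cubes $Q$ of side $d^3$. We first prove a version of the theorem without the Gaussian.

\begin{proposition}\label{pro:cells}
Under the assumptions of Theorem \ref{thm:general} we have, uniformly in the grid,
\[
\Big\|\sum_jT_jh_j\Big\|_p\lessapprox\Big(\sum_{j,Q}v_j^{\,p\alpha}\|h_j\mathbf 1_Q\|_2^p\Big)^{1/p}.
\]
\end{proposition}

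The operator $T_j$ is a superposition of the operators $\cos(r|D|)$ with $|r|\le R_j$. By finite speed of propagation, $T_jh$ is supported within distance $R_j$ of the support of $h$. We also need two orthogonality estimates.

\begin{lemma}\label{lem:orth}
Let $k\le j$. If each of $h,h'$ is supported in an axis-parallel cube of side $\rho$, then
\begin{equation}\label{eq:near}
|\langle T_jh,T_kh'\rangle|\le d^{3/2}\rho\,(R_k/R_j)^{1/2}\|h\|_2\|h'\|_2 .
\end{equation}
If $h,h'$ are supported in cubes $Q,Q'$ of the grid and $t=\dist(Q,Q')>0$, then
\begin{equation}\label{eq:far}
|\langle T_jh,T_kh'\rangle|\le2d^{3d}\,t^{-(d-1)/2}(R_k/R_j)^{1/2}\|h\|_2\|h'\|_2 ,
\end{equation}
and the left-hand side vanishes when $t>2R_j$.
\end{lemma}

\begin{proof}
By Plancherel's identity,
\[
\langle T_jh,T_kh'\rangle=(2\pi)^{-d}\int_{\R^d}\langle\widehat h(\xi),n_j(|\xi|)\rangle\,\overline{\langle\widehat{h'}(\xi),n_k(|\xi|)\rangle}\dd\xi .
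\]
The $d$ regions $\{|\xi_i|\ge|\xi|/\sqrt d\}$ cover $\R^d$. Consider the one with $i=1$. Write $\xi=(\xi_1,\xi')$ and let $\tilde h(x_1,\xi')$ be the Fourier transform in the last $d-1$ variables. Then
\[
|\langle\widehat h(\xi),n_j(s)\rangle|\le\int_\R|\langle\tilde h(x_1,\xi'),n_j(s)\rangle|\dd x_1 .
\]
For fixed $\xi'$ the substitution $s=|\xi|$ is two-to-one and $|\mathrm d\xi_1|\le\sqrt d\dd s$. By \eqref{eq:H1} the region contributes at most
\[
(2\pi)^{-d}\,2\sqrt d\,(R_k/R_j)^{1/2}\int_{\R^{d-1}}\Big(\int_\R|\tilde h|\dd x_1\Big)\Big(\int_\R|\tilde h'|\dd x_1\Big)\dd\xi'.
\]
By the Cauchy--Schwarz inequality this is at most $\sqrt d\,\rho\,(R_k/R_j)^{1/2}\|h\|_2\|h'\|_2$, and \eqref{eq:near} follows.

The vanishing for $t>2R_j$ is a consequence of the support property. Let $t\le2R_j$. By \eqref{eq:H2} the frequencies $|\xi|>2$ contribute at most $R_j^{-2d}\|h\|_2\|h'\|_2$, which is less than half of the right-hand side of \eqref{eq:far}. In polar coordinates the remaining part equals
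\[
\int_0^2\!\int_Q\!\int_{Q'}\langle h(x),n_j(s)\rangle\,\overline{\langle h'(x'),n_k(s)\rangle}\,E_s(x-x')\dd x'\dd x\dd s,
\]
where $E_s(x)=(2\pi)^{-d/2}s^{d/2}|x|^{1-d/2}J_{d/2-1}(s|x|)$. From \eqref{eq:bessel} we get $|E_s(x)|\le|x|^{-(d-1)/2}$ for $s\le2$. It remains to apply \eqref{eq:H1} and the bound $\|h\|_1\le d^{3d/2}\|h\|_2$, and likewise for $h'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:cells}]
Fix unit vectors $e_{j,Q}\in L^2(Q;H)$ and put $F_{j,Q}=v_j^{1/2}T_je_{j,Q}$. Let $\mu$ be the measure that gives mass $v_j$ to the index $(j,Q)$. Since $p\alpha=1-p/2$, we have to show that the map $(c_{j,Q})\mapsto\sum c_{j,Q}F_{j,Q}$ has norm $\lessapprox1$ from $L^p(\mu)$ to $L^p(\R^d)$. By the Marcinkiewicz theorem for restricted type estimates \cite[Chapter V]{SW}, it is enough to prove that
\begin{equation}\label{eq:restricted}
\Big\|\sum_{\mE}F_{j,Q}\Big\|_a\lessapprox\mu(\mE)^{1/a},\qquad a\in\Big\{\frac{1+p}2,\frac{2+p}2\Big\},
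\end{equation}
for every finite set of indices $\mE$.

For each $j$ divide $\R^d$ into a grid of cubes of side $R_j/d^2$, which we call $j$-boxes. Assign $(j,Q)$ to the $j$-box that contains the center of $Q$. For $L=1,2,4,\dots$ let $\mE_L$ consist of the indices in $\mE$ whose box is assigned at least $L$ and fewer than $2L$ elements of $\mE$. All the functions $F_{j,Q}$ assigned to one $j$-box are supported in one ball of radius $(1+1/d)R_j$, and this ball has volume at most $ev_j$. Therefore
\begin{equation}\label{eq:support}
\Big|\operatorname{supp}\sum_{\mE_L}F_{j,Q}\Big|\le e\,\mu(\mE)/L .
\end{equation}
We claim that for every $\mF\subset\mE_L$
\begin{equation}\label{eq:L2}
\Big\|\sum_{\mF}F_{j,Q}\Big\|_2^2\lessapprox L^{2/(d-1)}\mu(\mF).
\end{equation}
Given this, H\"older's inequality and \eqref{eq:support} yield
\[
\Big\|\sum_{\mE_L}F_{j,Q}\Big\|_a\lessapprox L^{\frac1{d-1}-(\frac1a-\frac12)}\mu(\mE)^{1/a},
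\]
and for large $d$ we may sum over $L$ to obtain \eqref{eq:restricted}.

To prove \eqref{eq:L2}, set $t_0=d^{20}L^{2/(d-1)}$ and $\rho=8dt_0$. We make two reductions. First, by splitting $\mF$ in two, we may assume that either $R_j<t_0/2$ for all its elements or $R_j\ge t_0/2$ for all its elements.

Second, consider a uniformly random translate of the grid of cubes $P$ of side $\rho$. Call $Q$ padded if it lies in some $P$ at distance at least $t_0$ from the complement of $P$. This fails with probability at most $d(2t_0+d^3)/\rho\le1/2$. So for some translate the indices with padded cubes carry at least half of $\mu(\mF)$. Removing them and repeating, we split $\mF$ into families $\mF_0,\mF_1,\dots$ with $\mu(\mF_i)\le2^{-i}\mu(\mF)$, each padded for its own translate. By the triangle inequality we may thus assume that all cubes occurring in $\mF$ are padded for one translate.

Now expand the square in \eqref{eq:L2}. For a fixed $P$, apply \eqref{eq:near} to the functions
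\[
h_{j,P}=v_j^{1/2}\sum_{Q\subset P,\ (j,Q)\in\mF}e_{j,Q}.
\]
We have $\sum_{j,P}\|h_{j,P}\|_2^2=\mu(\mF)$ and $\sum_{i\ge0}(1+1/d)^{-i/2}\lesssim d$. Hence the pairs of cubes lying in a common $P$ contribute
\[
\sum_P\Big\|\sum_jT_jh_{j,P}\Big\|_2^2\lesssim d^{5/2}\rho\,\mu(\mF),
\]
which is acceptable.

All other pairs satisfy $\dist(Q,Q')\ge t_0$. They contribute nothing if all $R_j$ are below $t_0/2$, so suppose that all are at least $t_0/2$. Fix $(j,Q)\in\mF$ and $k\le j$. For $t\ge t_0$ the number of indices $(k,Q')\in\mF$ with $\dist(Q,Q')\le2t$ is at most
\[
2L\,(6td^2/R_k+2)^d\le d^{3d}L\big(1+(t/R_k)^d\big).
\]
Note that $(v_jv_k)^{1/2}(R_k/R_j)^{1/2}=v_j(R_k/R_j)^{(d+1)/2}$. Summing \eqref{eq:far} over $t=2^it_0\le2R_j$, we get
\[
\sum_{Q':\,\dist(Q,Q')\ge t_0}|\langle F_{j,Q},F_{k,Q'}\rangle|\le d^{7d}L\,v_j\Big((R_k/R_j)^{\frac{d+1}2}\,t_0^{-\frac{d-1}2}+R_k^{-\frac{d-1}2}\Big).
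\]
The sums over $k\le j$ with $R_k\ge t_0/2$ are geometric, with ratios bounded away from $1$. They give
\[
\lesssim d^{7d}L\,(2/t_0)^{(d-1)/2}\,v_j\le v_j
\]
by the choice of $t_0$. Summation over $(j,Q)\in\mF$ completes the proof of \eqref{eq:L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Translate the grid of cubes $Q$ uniformly at random. In view of Proposition \ref{pro:cells}, it suffices to show that for scalar $f\ge0$
\begin{equation}\label{eq:amalgam}
\Big(\mathbb E\sum_Q\|\mathbf 1_Q\,(g_\tau*f)\|_2^p\Big)^{1/p}\lesssim A\|f\|_p .
\end{equation}
For $m\in\Z^d$ let $g^m$ be the restriction of $g_\tau$ to the cube $d^2(m+[-\frac12,\frac12)^d)$. Let $A_m$ be the norm from $L^p$ to $L^2$ of convolution with $g^m$. The values of $g^m*f$ on $Q$ depend only on the values of $f$ on a cube $Q^m$ of side $d^3+d^2$, and
\[
\mathbb E\sum_Q\mathbf 1_{Q^m}(x)=(1+1/d)^d\le e .
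\]
So the left-hand side of \eqref{eq:amalgam} is at most $e\sum_mA_m\|f\|_p$. By \eqref{eq:beckner} we have $A_0\le A$.

For $m\ne0$ we use Young's inequality, $A_m\le\|g^m\|_{1/(1-\alpha)}=\prod_{i=1}^d\gamma_{m_i}$. Here $\gamma_l$ is the corresponding norm of the one-dimensional kernel on the $l$-th interval. Since $1\le4\pi\tau$ and $4\tau\le d$, we have $\gamma_0\le1$ and $\gamma_l\le d^2e^{-l^2d^3/4}$ for $l\ne0$. Thus
\[
\sum_{m\ne0}A_m\le(\gamma_0+e^{-d^2})^d-\gamma_0^d\le2de^{-d^2}\le A,
\]
which proves \eqref{eq:amalgam}.
\end{proof}

\section{Auxiliary lemmas for complex Gaussians}\label{sec:gauss}

In this section $1<p<2$ and $q=p'$. We use the maximal theorem for symmetric contraction semigroups in a sector \cite[Theorem 7]{Co}. It provides $\psi=\psi(p)\in(0,\pi/2)$ such that
\[
f\mapsto\sup_{|\arg z|\le\psi}|e^{z\Delta}f|
\]
is bounded on $L^p$ and on $L^q$, with constants depending only on $p$. Put $y_0=\frac12\sin\psi$. The Schwarz lemma, applied to $z\mapsto e^{tz\Delta}f(x)$ on the disc $|z-1|<\sin\psi$, then gives
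\begin{equation}\label{eq:sector}
\Big\|\sup_{t>0}|e^{t(1+iy)\Delta}f-e^{t\Delta}f|\Big\|_a\lesssim|y|\,\|f\|_a,\qquad|y|\le y_0,\quad a\in\{p,q\}.
\end{equation}

For larger $y$, interpolation between $L^1$ and $L^2$ bounds the norm of $e^{t(1+iy)\Delta}$ by $\jy^{d\alpha}$. We need an exponential improvement.

\begin{lemma}\label{lem:gain}
There is $c>0$ such that for $t>0$ and $|y|\ge y_0$
\[
\|e^{t(1+iy)\Delta}\|_{p\to p}=\|e^{t(1+iy)\Delta}\|_{q\to q}\le e^{-cd}\jy^{d\alpha}.
\]
\end{lemma}

\begin{proof}
By duality, scaling and Fubini's theorem we may take $t=1$, $d=1$ and work on $L^p$. Put $z=1+iy$. By Lieb's theorem \cite[Theorem 4.1]{Li}, the norm on $L^p$, $1<p<\infty$, of an operator with a centered complex Gaussian kernel can be computed by testing on centered complex Gaussians. These are the multiples of $g_w$ with $\re w>0$. We have $e^{z\Delta}g_w=g_{w+z}$ and $\|g_w\|_p=c_p|w|^\alpha(\re w)^{-1/(2p)}$. Writing $x=1/\re w$, we obtain
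\[
|z|^{-\alpha}\,\frac{\|g_{w+z}\|_p}{\|g_w\|_p}=\Big|\frac1z+\frac1w\Big|^\alpha(1+x)^{-\frac1{2p}}\le\big(\langle y_0\rangle^{-1}+x\big)^\alpha(1+x)^{-\frac1{2p}} .
\]
Since $\alpha<1/(2p)$, the last expression is smaller than $1$ for every $x\ge0$ and tends to $0$ as $x\to\infty$. Its supremum is therefore smaller than $1$.
\end{proof}

\begin{lemma}\label{lem:gainmax}
For $|y|\ge y_0$ we have
\[
\Big\|\sup_{t>0}|e^{t(1+iy)\Delta}f|\Big\|_q\lessapprox e^{-cd}\jy^{d\alpha+1/q}\log(2\jy)\,\|f\|_q .
\]
\end{lemma}

\begin{proof}
Let $z=1+iy$ and $K=e^{-cd}\jy^{d\alpha}$. Lemma \ref{lem:gain} implies $K\ge1$, because the multiplier equals $1$ at the origin. For $k\in\Z$ put
\[
f_k=\big(e^{2^kd^{-1}\Delta}-e^{2^kd\jy\Delta}\big)f,\qquad u_k(t)=e^{(tz-2^k/d)\Delta}f_k .
\]
For $t\in[2^k,2^{k+1}]$ we have $e^{tz\Delta}f=u_k(t)+e^{\zeta\Delta}f$, where $\zeta=tz-2^k/d+2^kd\jy$. Here $|\operatorname{Im}\zeta|\le(2/d)\re\zeta$ and $|g_\zeta|=(|\zeta|/\re\zeta)^{d/2}g_{|\zeta|^2/\re\zeta}$. Hence $|e^{\zeta\Delta}f|\lesssim\mG_*|f|$, which is acceptable.

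Next, $tz-2^{k+1}/d$ is a positive multiple of $1+iy'$ with $|y|\le|y'|\le|y|/(1-2/d)$. Lemma \ref{lem:gain} and the elementary bound $\|\Delta g_s\|_1\le d/s$ show that
\[
\|u_k(t)\|_q\lesssim K\|f_k\|_q,\qquad\|u_k'(t)\|_q\lesssim2^{-k}d^2\jy K\|f_k\|_q .
\]
Integrating the derivative of $|u_k|^q$ over $[2^k,2^{k+1}]$ and using H\"older's inequality, we find
\[
\Big\|\sup_{2^k\le t\le2^{k+1}}|u_k(t)|\Big\|_q^q\lesssim d^2\jy K^q\|f_k\|_q^q .
\]
Finally, $\sum_k\|f_k\|_q^q\lesssim\log(d^2\jy)\|f\|_q^q$. This follows by interpolating between the case of $\ell^2(L^2)$, given by Plancherel's identity, and the trivial case of $\ell^\infty(L^\infty)$.
\end{proof}

\begin{proposition}\label{pro:mixture}
Let $\eta>0$ and $m(\lambda)=\int_\R W(y)e^{-\delta(1+iy)\lambda}\dd y$. Assume that $m(0)=1$ and
\begin{equation}\label{eq:W}
|W(y)|\lesssim\sqrt\delta\,\jy^{-\delta-1}\quad(y\in\R),\qquad|W(y)|\lessapprox\jy^{-d\alpha-3/2}\quad(|y|\ge y_0).
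\end{equation}
Then
\[
\|m(-\Delta)-e^{\delta\Delta}\|_{p\to p}\lesssim d^{-1/2},\qquad\Big\|\sup_{t>0}|m(-t^2\Delta)f-e^{\delta t^2\Delta}f|\Big\|_q\lesssim d^{-1/2}\|f\|_q .
\]
\end{proposition}

\begin{proof}
Since $\int W=1$, we have $m(\lambda)-e^{-\delta\lambda}=\int W(y)\big(e^{-\delta(1+iy)\lambda}-e^{-\delta\lambda}\big)\dd y$. By \eqref{eq:sector}, in both estimates the range $|y|\le y_0$ contributes
\[
\lesssim\sqrt\delta\int_\R|y|\jy^{-\delta-1}\dd y\lesssim\delta^{-1/2}\lesssim d^{-1/2}.
\]
By Lemmas \ref{lem:gain} and \ref{lem:gainmax}, the range $|y|>y_0$ contributes
\[
\lessapprox e^{-cd}\int_\R\jy^{-3/2+1/q}\log(2\jy)\dd y .
\]
The integral converges because $q>2$.
\end{proof}

\section{Estimates for the multipliers}\label{sec:mult}

For $\lambda\ge0$ we split
\begin{equation}\label{eq:split}
(1-\lambda)_+^\delta=m_0(\lambda)+m_1(\lambda).
\end{equation}
If $\eta>2$ we take $m_1=0$. If $0<\eta\le2$ we put $Y=R_0/2$ and
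\begin{equation}\label{eq:m1}
n(s)=(1-s^2)_+^\delta\,e^{-Y(1-s^2)},\qquad m_1(\lambda)=e^{\tau+1}\,n(\sqrt\lambda)\,e^{-\tau\lambda}\,\lambda e^{-\lambda}.
\end{equation}

\begin{lemma}\label{lem:m0}
The function $m_0$ satisfies the assumptions of Proposition \ref{pro:mixture}.
\end{lemma}

\begin{proof}
Clearly $m_0(0)=1$. Let $v=1-\lambda$. If $\eta>2$, then $m_0=v_+^\delta$. If $\eta\le2$, then with $Y'=Y-\tau-1$,
\[
m_0=v_+^\delta\,(1-e^{-Y'v})+v_+^{\delta+1}e^{-Y'v}.
\]
The Laplace transform in $v$ is $\Gamma(\delta+1)\Theta(z)$, where in the two cases
\[
\Theta(z)=z^{-\delta-1},\qquad\Theta(z)=z^{-\delta-1}-(z+Y')^{-\delta-1}+(\delta+1)(z+Y')^{-\delta-2}.
\]
Inversion along the line $z=\delta(1+iy)$ gives the required representation, with
\[
W(y)=\frac{\delta}{2\pi}\,\Gamma(\delta+1)\,e^z\,\Theta(z).
\]
In both cases $|\Theta(z)|\le3|z|^{-\delta-1}$, so Stirling's formula gives the first bound in \eqref{eq:W}. For $\eta>2$ this implies the second one, because $\sqrt\delta\,\langle y_0\rangle^{1-\eta}\lesssim\sqrt d$. For $\eta\le2$ the second bound follows from $|\Theta(z)|\le(\delta+1)(Y'+1)|z|^{-\delta-2}$.
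\end{proof}

For the rest of this section let $0<\eta\le2$, and put $M_j=\Gamma_\delta R_j^{-\delta}$.

\begin{lemma}\label{lem:pieces}
There is a uniformly convergent decomposition $n=\sum_{j\ge0}n_j$ in which $n_j$ is the Fourier transform of an even $C^1$ function supported in $[-R_j,R_j]$, and
\begin{gather}
\|n_j\|_\infty\lessapprox M_j,\qquad\|n_j\|_1+\sup_{|s|\le3/4}|n_j(s)|\lessapprox M_j/R_j,\label{eq:nj}\\
|n_j(s)|+|n_j'(s)|\le M_jR_j^{-3d}|s|^{-3},\qquad|s|\ge2.\label{eq:njtail}
\end{gather}
\end{lemma}

\begin{proof}
Convolve the indicator function of $\{|r|\le1-\frac1{2(d+1)}\}$ with $8d$ copies of the uniform probability density on a centered interval of length $\frac1{8d(d+1)}$. The resulting function $\Phi$ is even, is supported in $[-1,1]$, and equals $1$ for $|r|\le(1+1/d)^{-1}$. Moreover,
\[
0\le\Phi\le1,\qquad|\Phi'|\lesssim d^2,\qquad|\widehat\Phi(\sigma)|\le2\min\big\{1,(Cd^2/|\sigma|)^{8d}\big\}.
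\]
Let $\varphi_0(r)=\Phi(r/R_0)$ and $\varphi_j(r)=\Phi(r/R_j)-\Phi(r/R_{j-1})$ for $j\ge1$. Define $\widehat{n_j}=\varphi_j\widehat n$, that is, $n_j=(2\pi)^{-1}n*\widehat{\varphi_j}$. The series converges uniformly to $n$, because $n$ is continuous with compact support.

The function $\Psi(v)=v^\delta e^{-Yv}$ is unimodal on $[0,\infty)$, with maximum $(\delta/(eY))^\delta\le M_0$. Hence
\[
\|n\|_\infty+\|n\|_1+\|n'\|_1\lesssim M_0 .
\]
As $R_0=d^5$, this gives \eqref{eq:nj} for $j=0$. Since $n$ is supported in $[-1,1]$, for $|s|\ge2$ and all $j$ it also gives
\[
|n_j(s)|+|n_j'(s)|\lesssim M_0R_j\Big(\frac{Cd^2}{R_j|s|}\Big)^{8d}.
\]
This implies \eqref{eq:njtail}, because $Cd^2\le R_j^{1/2}$ and $M_0\le R_j^{d/2+2}M_j$.

Now let $j\ge1$. For $r>0$, deform the segment in $\widehat n(r)=\int_{-1}^1\Psi(1-s^2)e^{irs}\dd s$ to the two half-lines $\pm1+i[0,\infty)$. We have $\re(1-s^2)\ge0$ on the half-strip between them, so
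\[
\widehat n(r)=2\re\big(e^{ir}\kappa(r)\big),\qquad\kappa(r)=-i\int_0^\infty\Psi(v^2-2iv)e^{-rv}\dd v .
\]
From $|\Psi(v^2-2iv)|\le(2v)^\delta e^{\delta v/2}$ we obtain, for $r\ge d^4$,
\[
|\kappa(r)|\le\Gamma_\delta\,(r-\delta/2)^{-\delta-1}\lesssim\Gamma_\delta\,r^{-\delta-1},\qquad|\kappa'(r)|\lesssim d\,\Gamma_\delta\,r^{-\delta-2}.
\]
The function $\kappa_j=\varphi_j\kappa\mathbf 1_{(0,\infty)}$ is supported in $[R_{j-2},R_j]$. Therefore $|\kappa_j|\lesssim M_j/R_j$ and $|\kappa_j'|\lesssim d^2M_j/R_j^2$. With $U(\sigma)=\int\kappa_j(r)e^{ir\sigma}\dd r$ we have
\[
n_j(s)=\pi^{-1}\re\big(U(1+s)+U(1-s)\big).
\]
The three bounds in \eqref{eq:nj} now follow from
\[
\|U\|_\infty\le\|\kappa_j\|_1,\qquad\|U\|_1\lesssim\big(\|\kappa_j\|_2\|\kappa_j'\|_2\big)^{1/2},\qquad|U(\sigma)|\le\|\kappa_j'\|_1/|\sigma| .\qedhere
\]
\end{proof}

The critical index enters through the following identity, which we record together with an elementary sum:
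\begin{equation}\label{eq:critical}
v_j^\alpha M_jR_j^{-1/2}=\omega_d^\alpha\,\Gamma_\delta\,R_j^{-\eta},\qquad\sum_{j\ge0}R_j^{-p\eta}\le\sum_{j\ge0}R_j^{-\eta}\lesssim\frac d\eta .
\end{equation}

\section{Proofs of the upper bounds in Theorems \ref{thm:main} and \ref{thm:max}}\label{sec:proofs}

By \eqref{eq:split}, Lemma \ref{lem:m0} and Proposition \ref{pro:mixture}, it remains to estimate the contribution of $m_1$ when $0<\eta\le2$.

\subsection{Proof of \eqref{eq:upper}}
We have $\int|n_j||n_k|\le\|n_j\|_1\|n_k\|_\infty$. So by Lemma \ref{lem:pieces}, for a suitable $C$ the scalar functions $d^{-C}M_j^{-1}R_j^{1/2}n_j$ satisfy \eqref{eq:H1} and \eqref{eq:H2}. We apply Theorem \ref{thm:general} with $f_j=d^CM_jR_j^{-1/2}f$ and pass to the limit of the partial sums by Fatou's lemma. Together with \eqref{eq:critical} this gives
\[
\|n(|D|)e^{\tau\Delta}f\|_p\lessapprox A\,\omega_d^\alpha\,\Gamma_\delta\,\eta^{-1/p}\|f\|_p .
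\]
Since $\|\Delta g_1\|_1\le d$, it follows from \eqref{eq:m1} and \eqref{eq:stirling} that $\|m_1(-\Delta)\|_{p\to p}\lessapprox b_p^{\,d}\eta^{-1/p}$.\qed

\subsection{Proof of Theorem \ref{thm:max}}
Let $I=[1,1+1/d]$ and $H=L^2(I)\oplus L^2(I)$. Define $N_j\colon\R\to H$ by
\[
N_j(s)=\big(R_j^{1/2}n_j(ts),\ R_j^{-1/2}s\,n_j'(ts)\big)_{t\in I}.
\]
Every $u\in C^1(I)$ satisfies $\sup_I|u|^2\le2R_j\int_I|u|^2+R_j^{-1}\int_I|u'|^2$. Hence, pointwise,
\begin{equation}\label{eq:sobolev}
\sup_{t\in I}|n_j(t|D|)e^{\tau\Delta}f|\le\sqrt2\,\big|N_j(|D|)e^{\tau\Delta}f\big|_H .
\end{equation}

Bernstein's inequality and Lemma \ref{lem:pieces} give $\int(1+|s|)|n_j'(s)|\dd s\lessapprox M_j$. Using this and \eqref{eq:nj}, we see that each of the two components $N(t,s)$ of $N_j$ satisfies
\[
\sup_{t\in I}\int_0^\infty|N(t,s)|\dd s+\sup_{s>0}\int_I|N(t,s)|\dd t\lessapprox M_jR_j^{-1/2}.
\]
(For the $t$-integral of the first component, use $\|n_j\|_1$ when $s\ge1/2$ and the supremum in \eqref{eq:nj} when $s<1/2$.) By Schur's test,
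\[
\int_0^\infty|\langle a,N_j(s)\rangle|^2\dd s\lessapprox M_j^2R_j^{-1}|a|^2,\qquad a\in H.
\]
The function $N_j$ is the Fourier transform of an even integrable function supported in $[-R_{j+1},R_{j+1}]$. In view of \eqref{eq:njtail}, Theorem \ref{thm:general} therefore applies to the sequence whose only nonzero term is $d^{-C}M_j^{-1}R_j^{1/2}N_j$, placed at the index $j+1$. By duality and \eqref{eq:critical},
\[
\|N_j(|D|)e^{\tau\Delta}f\|_{L^q(H)}\lessapprox A\,\omega_d^\alpha\,\Gamma_\delta\,R_j^{-\eta}\|f\|_q .
\]
Summing over $j$ and using \eqref{eq:sobolev} and \eqref{eq:stirling}, we get
\[
e^\tau\Big\|\sup_{t\in I}|n(t|D|)e^{\tau\Delta}f|\Big\|_q\lessapprox b_p^{\,d}\eta^{-1}\|f\|_q .
\]

For $t\in I$ we have
\[
m_1(t^2\lambda)=t^2e^{\tau+1}\,e^{-(\tau+1)(t^2-1)\lambda}\;n(t\sqrt\lambda)e^{-\tau\lambda}\;\lambda e^{-\lambda}.
\]
The additional Gaussian factor is a positive operator dominated by $\mG_*$, so
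\[
\Big\|\sup_{t\in I}|m_1(-t^2\Delta)f|\Big\|_q\lessapprox b_p^{\,d}\eta^{-1}\|\Delta e^\Delta f\|_q .
\]
We rescale this inequality to the intervals $t_kI$, where $t_k=(1+1/d)^k$ and $k\in\Z$, and add the $q$-th powers. Interpolation between $\ell^2(L^2)$ and $\ell^\infty(L^\infty)$ gives
\[
\sum_{k\in\Z}\|t_k^2\Delta e^{t_k^2\Delta}f\|_q^q\lessapprox\|f\|_q^q,
\]
and \eqref{eq:max} follows. Finally, \eqref{eq:limit} is a consequence of \eqref{eq:max} and \cite[Theorem 1.1]{CW}, according to which $\|\mG_*\|_{q\to q}$ converges to a limit not exceeding $q/(q-1)$.\qed

\section{Lower bounds and the proof of Theorem \ref{thm:L1}}\label{sec:lower}

Let $\nu=d/2+\delta$. The kernel of $S^\delta$ is
\begin{equation}\label{eq:kernel}
K_\delta(x)=(2\pi)^{-d/2}\,\Gamma_\delta\,|x|^{-\nu}J_\nu(|x|),
\end{equation}
see \cite[Chapter IV]{SW}. For $r>\nu$ let $\theta(r)=\sqrt{r^2-\nu^2}-\nu\arccos(\nu/r)-\pi/4$, and let $G$ be the set where $|\cos\theta(r)|\ge1/2$. By the uniform asymptotics for Bessel functions \cite[Chapter 11]{Ol}, there is an absolute constant $K\ge1$ such that
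\[
\Big|\sqrt{\pi/2}\,(r^2-\nu^2)^{1/4}J_\nu(r)-\cos\theta(r)\Big|\le\frac14,\qquad\nu\ge K,\quad r\ge\nu+K\nu^{1/3}.
\]
In particular,
\begin{equation}\label{eq:Jlow}
|J_\nu(r)|\gtrsim(r^2-\nu^2)^{-1/4},\qquad r\in G,\quad r\ge\nu+K\nu^{1/3}.
\end{equation}
The derivative $\theta'(r)=(1-\nu^2/r^2)^{1/2}$ is increasing. Let $h\ge0$ be non-increasing, and let $\nu<a<a'$ satisfy $\theta(a')=\theta(a)+\pi$. Using $\theta$ as the variable and comparing consecutive periods, we get
\begin{equation}\label{eq:periods}
\int_{G\cap[a,\infty)}h(r)\dd r\ge\frac23\int_{a'}^\infty h(r)\dd r .
\end{equation}

\begin{proof}[Proof of \eqref{eq:lower}]
The norm is at least the supremum of the multiplier, which is $1$. So we may assume that $\eta\le1$. We test on $g_w$ with $w=d/(2p')$. Expanding $e^{-w\lambda}=e^{-w}e^{w(1-\lambda)}$ in powers of $1-\lambda$ gives
\[
S^\delta g_w=e^{-w}\sum_{k\ge0}\frac{w^k}{k!}K_{\delta+k}.
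\]
By \eqref{eq:kernel} and \eqref{eq:bessel}, for $r=|x|\ge d^5$ we have
\[
S^\delta g_w(x)=e^{-w}(2\pi)^{-d/2}\,\Gamma_\delta\,r^{-\nu}\big(J_\nu(r)+E(r)\big),\qquad|E(r)|\le\Big(1-\frac{2w}r\Big)^{-\delta-1}-1\lesssim\frac{d^2}r .
\]
By \eqref{eq:Jlow}, $|J_\nu(r)+E(r)|\gtrsim r^{-1/2}$ when $r\in G$ and $r\ge d^5$. Note that $\nu+1/2=d/p+\eta$. Integration in polar coordinates and \eqref{eq:periods}, with $h(r)=r^{-1-p\eta}$ and $a=d^5$, yield
\[
\|S^\delta g_w\|_p\gtrapprox e^{-w}(2\pi)^{-d/2}\,\Gamma_\delta\,\omega_d^{1/p}\,\eta^{-1/p}.
\]
On the other hand, $\|g_w\|_p=(4\pi w)^{-d/(2p')}p^{-d/(2p)}=(2\pi d)^{-d/4}A^{-1}$. Since $w+\tau=d/4$, we conclude that
\[
\frac{\|S^\delta g_w\|_p}{\|g_w\|_p}\gtrapprox\Big(\omega_d\Big(\frac d{2\pi e}\Big)^{d/2}\Big)^{1/2}\,e^\tau\,\Gamma_\delta\,\omega_d^\alpha\,A\,\eta^{-1/p}\approx b_p^{\,d}\,\eta^{-1/p},
\]
where the last step is \eqref{eq:stirling}. This completes the proof of Theorem \ref{thm:main}.
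\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
Put $\beta=\eta+1/2$, so that $\nu=d-1+\beta$. From \eqref{eq:kernel} and $\int K_\delta=1$ we get
\[
\|S^\delta\|_{1\to1}=c_*\int_0^\infty|J_\nu(r)|r^{-\beta}\dd r,\qquad c_*\int_0^\infty J_\nu(r)r^{-\beta}\dd r=1,\qquad c_*=\frac{2^\beta\Gamma(d/2+\beta)}{\Gamma(d/2)}.
\]
The inequalities $\log(x-\frac12)\le\Gamma'(x)/\Gamma(x)\le\log x$ give
\[
\int_0^\beta\log(\nu+2x-\beta)\dd x\le\log c_*\le\beta\log(\nu+1).
\]
Hence $c_*\le e\nu^\beta$ for all $\eta>0$. If $\eta\le d^{2/3}$, then also $c_*\ge\nu^\beta e^{-\beta^3/\nu^2}\gtrsim\nu^\beta$.

Let $h(r)=(r^2-\nu^2)^{-1/4}r^{-\beta}$. In terms of the beta function,
\[
X:=\nu^\beta\int_\nu^\infty h(r)\dd r=\frac{\sqrt\nu}2\,\mathrm B\Big(\frac34,\frac\eta2\Big),
\]
which is comparable to $\sqrt\nu\,(\eta^{-1}+\eta^{-3/4})$. Since $J_\nu>0$ on $(0,\nu]$, the bound \eqref{eq:bessel} gives
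\[
\|S^\delta\|_{1\to1}\le1+2c_*\int_\nu^\infty h(r)\dd r\le1+2eX .
\]
This is the required upper bound, because $\nu\lesssim d$ when $\eta\le d$ and $X\lesssim1$ when $\eta>d$.

For the lower bound we may assume that $\eta\le d^{2/3}$, since the norm is at least $1$. Apply \eqref{eq:Jlow} and \eqref{eq:periods} with $a=\nu+K\nu^{1/3}$. On $[a,\infty)$ we have $\theta'\gtrsim\nu^{-1/3}$, so $a'\le\nu+C\nu^{1/3}$ and $\nu^\beta\int_\nu^{a'}h\lesssim1$. Therefore $\|S^\delta\|_{1\to1}\ge cX-C$. Together with $\|S^\delta\|_{1\to1}\ge1$ this gives $\|S^\delta\|_{1\to1}\gtrsim1+X$.
\end{proof}

\section{Concluding remarks on the maximal function}\label{sec:remarks}

Our results for $S_*^\delta$ are less complete than those for $S^\delta$. We prove nothing about $S_*^\delta$ on $L^p$ with $p<2$. There the condition $\eta>0$ is not sufficient even in a fixed dimension, as was shown by Tao \cite{Ta}.

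For $q>2$ and $p=q'$, inequalities \eqref{eq:lower} and \eqref{eq:max} place the threshold for $\eta$ between $b_p^{\,pd}$ and $b_p^{\,d}$, up to powers of $d$. The gap arises because we verified \eqref{eq:H1} for the vector-valued multipliers $N_j$ only at a single scale, and then added the scales by the triangle inequality.

\begin{Que}
Does \eqref{eq:max} hold with $\eta^{-1/p}$ in place of $\eta^{-1}$?
\end{Que}

\begin{thebibliography}{99}

\bibitem{Be} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. (2) \textbf{102} (1975), 159--182.

\bibitem{Bo} S. Bochner, \emph{Summation of multiple Fourier series by spherical means}, Trans. Amer. Math. Soc. \textbf{40} (1936), 175--207.

\bibitem{Ca} A. Carbery, \emph{The boundedness of the maximal Bochner--Riesz operator on $L^4(\R^2)$}, Duke Math. J. \textbf{50} (1983), 409--416.

\bibitem{Ch} M. Christ, \emph{On almost everywhere convergence of Bochner--Riesz means in higher dimensions}, Proc. Amer. Math. Soc. \textbf{95} (1985), 16--20.

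\bibitem{CW} V. Ciccone and B. Wr\'obel, \emph{On high dimensional maximal functions associated to Gaussians, balls, and spheres}, arXiv preprint (2025), merged into arXiv:2607.06041.

\bibitem{Co} M. G. Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. (2) \textbf{117} (1983), 267--283.

\bibitem{Fe70} C. Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. \textbf{124} (1970), 9--36; see also \cite{Fe73} and \cite{To}.

\bibitem{Fe73} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. \textbf{15} (1973), 44--52.

\bibitem{HNS} Y. Heo, F. Nazarov and A. Seeger, \emph{Radial Fourier multipliers in high dimensions}, Acta Math. \textbf{206} (2011), 55--92.

\bibitem{He} C. S. Herz, \emph{On the mean inversion of Fourier and Hankel transforms}, Proc. Nat. Acad. Sci. U.S.A. \textbf{40} (1954), 996--999.

\bibitem{LRS} S. Lee, K. M. Rogers and A. Seeger, \emph{Square functions and maximal operators associated with radial Fourier multipliers}, in: Advances in Analysis: The Legacy of Elias M. Stein, Princeton Univ. Press, 2014, 273--302.

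\bibitem{Li} E. H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. \textbf{102} (1990), 179--208.

\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{St70} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton Univ. Press, 1970.

\bibitem{St83} E. M. Stein, \emph{Some results in harmonic analysis in $\R^n$, for $n\to\infty$}, Bull. Amer. Math. Soc. (N.S.) \textbf{9} (1983), 71--73.

\bibitem{SS} E. M. Stein and J.-O. Str\"omberg, \emph{Behavior of maximal functions in $\R^n$ for large $n$}, Ark. Mat. \textbf{21} (1983), 259--269.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton Univ. Press, 1971.

\bibitem{Ta} T. Tao, \emph{The weak-type endpoint Bochner--Riesz conjecture and related topics}, Indiana Univ. Math. J. \textbf{47} (1998), 1097--1124.

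\bibitem{To} P. A. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. \textbf{81} (1975), 477--478.

\bibitem{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge Univ. Press, 1944.

\end{thebibliography}

\end{document}
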